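\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\PP{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\HH{\mathbb H}
\newcommand\E{\mathbb E}
\newcommand\ii{\mathrm i}
\newcommand\eps{\varepsilon}
\newcommand\g{\mathfrak g}
\newcommand\n{\mathfrak n}
\newcommand\cW{\mathcal W}
\newcommand\cJ{\mathcal J}
\newcommand\bj{\mathbf j}
\newcommand\bw{\mathbf w}
\newcommand\bra{\langle}
\newcommand\ket{\rangle}
\newcommand\del{\partial}
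\newcommand\Hom{\operatorname{Hom}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\ad{\operatorname{ad}}
\newcommand\dt{\operatorname{DT}}
\newcommand\hdt{\widehat{\operatorname{DT}}}
\newcommand\Mult{\operatorname{Mult}}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}

\title[Connections as integrals over tropical curves]{Irregular connections as integrals\\ over tropical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Filippini, Garcia-Fernandez and Stoppa attached to stability data a family of irregular connections $\nabla(RZ)$ on $\PP^1$. They related it to Joyce's generating functions as $R\to0$ and, in rank two, to counts of rational tropical curves as $R\to\infty$. We prove that for every $R$ the connection and its flat sections are given exactly by integrals over plane tropical curves. The formula holds in any rank, for any graded Lie algebra and without positivity. At $R=0$ it expresses Joyce's functions as Cauchy transforms of tropical counts, which answers a question left open by those authors. As $R\to\infty$ we find the leading term of the flat sections, uniformly across walls and with an optimal error, for all spectra of at most exponential growth. It is the expected count of tropical curves through a point, when their incoming ends are placed at random with a Gaussian law.
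\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Joyce's holomorphic generating functions \cite{joyce} assemble the invariants counting semistable objects into a function $f(Z)$ of the central charge which does not jump across walls. Bridgeland and Toledano Laredo \cite{bt1,bt2} identified $f(Z)$ with the residue of a connection
\begin{equation}\label{btl}
d-\Big(-\frac{Z}{t^2}+\frac{f(Z)}{t}\Big)dt
\end{equation}
on $\PP^1$ whose Stokes factors are the counting invariants. Following Gaiotto, Moore and Neitzke \cite{gmn}, the paper \cite{fgs} of Filippini, Garcia-Fernandez and Stoppa deforms \eqref{btl} to connections $\nabla(RZ)$, $R>0$, which have the same Stokes factors and a second irregular pole. In the coordinate $t=z/R$, and in the gauge given by its frame at the origin, such a connection reads
\begin{equation}\label{gmn}
\nabla(RZ)=d-\Big(-\frac{Z}{t^2}+\frac{f_R(Z)}{t}+R^2\Ad_{H}\bar Z\Big)dt
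\end{equation}
for a group element $H=H(R,Z)$.

The main results of \cite{fgs} concern the two ends of this family. As $R\to0$, \eqref{gmn} converges to \eqref{btl} \cite[Theorem 4.2]{fgs}. As $R\to\infty$, for the positive spectrum of a generalised Kronecker quiver, the leading terms in the wall-crossing of the flat sections are labelled by combinatorial types of tropical curves. A signed sum over these types gives the invariants $N^{\rm trop}(\bw)$ of Gross, Pandharipande and Siebert \cite{gps}; see \cite[Theorems 1.1 and 1.2]{fgs} and also \cite{fs}. The introduction of \cite{fgs} leaves open whether there is any tropical structure behind the multilogarithms which describe the other end, $R=0$.

We show that there is one for every $R$, and that it involves actual curves and not only their types. The idea is to regard the Fourier variable dual to $1/t$ as the position of an end of a tropical curve. The Riemann-Hilbert problem for $\nabla(RZ)$ then becomes an average of the perturbed scattering diagrams of \cite{gps}. Our results are as follows.\\

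\noindent\textbf{An exact tropical formula (Theorem \ref{thm:exact}).} For simplicity consider first a connected, continuous family of positive stability data $a(\gamma,Z)=-\dt(\gamma,Z)e_\gamma$ on the Kontsevich-Soibelman Lie algebra of a lattice of any rank, with central charges in the upper half-plane. Fix a generic reference point $Z_0$. Classes $\gamma_1,\dots,\gamma_n$ and real numbers $x_1,\dots,x_n$, which we call \emph{moments}, determine lines
\[
L_i=\{p\in\C:\det(Z_0(\gamma_i),p)=x_i\}.
\]
Let $N_{\gamma_1,\dots,\gamma_n}(x)$ be the count of rational tropical curves with incoming ends on $L_1,\dots,L_n$ and one outgoing end passing through the origin. Each curve is counted with the iterated bracket of the $a(\gamma_i,Z_0)$ prescribed by its tree. Such curves exist only when $\sum x_i=0$.

\begin{theorem}\label{thm:exact}
For every $R>0$ we have
\[
f_R(Z)=-\sum_{n\ge1}\frac1{n!}\sum_{\gamma_1,\dots,\gamma_n}Z\Big(\sum_i\gamma_i\Big)\int_{\sum x_i=0}N_{\gamma_1,\dots,\gamma_n}(x)\prod_{i=1}^n\frac{\zeta_iK_1(\zeta_i)}{2\pi\ii\,(x_i-Z(\gamma_i))}\,d^{n-1}x,
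\]
where $K_1$ is the modified Bessel function and $\zeta_i=2R\sqrt{\bar Z(\gamma_i)(Z(\gamma_i)-x_i)}$. The same formula at $R=0$, where $\zeta K_1(\zeta)=1$, gives Joyce's function $f(Z)$.
\end{theorem}

The precise statement, in Section \ref{sec:statement}, also gives the flat sections. It holds for any graded Lie algebra, including the Ringel-Hall Lie algebras of \cite{bt1}, and without positivity. As a by-product we find the optimal rate of convergence of \eqref{gmn} to \eqref{btl} (Theorem \ref{thm:conformal}).\\

\noindent\textbf{The tropical limit (Theorem \ref{thm:large}).} In \cite{fgs} the flat sections are written in terms of a sum over decorated trees $\Xi=\sum_TW_TG_Te_{\beta(T)}$. Let $\Xi_\beta$ be the coefficient of $e_\beta$. Near a given central charge $Z_*$ we define a number $\hdt_R(\beta,Z)$ by averaging the counts $N(x)$ of total class $\beta$ over explicit Gaussian moments $x$; see \eqref{hdt}.

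\begin{theorem}\label{thm:large}
Consider a continuous family of stability data of any rank, which is positive or has at most exponential growth. Let $Z_*$ be any point of the family, let $Z_*(\beta)\neq0$, and put $z_\beta=-Z(\beta)/|Z(\beta)|$. As $R\to\infty$,
\begin{equation}\label{main}
\Xi_\beta(z,RZ)=\frac{e^{-2R|Z(\beta)|}}{4\ii\sqrt{\pi R|Z(\beta)|}}\Big(\frac{z_\beta+z}{z_\beta-z}\,\hdt_R(\beta,Z)\,\beta+O(R^{-1/2})\Big),
\end{equation}
uniformly for generic $Z$ near $Z_*$ and for $z$ away from the ray through $z_\beta$. The error term is optimal.
\end{theorem}

The point $Z_*$ may lie on any number of walls, and $\beta$ need not be primitive. The precise statement is in Section \ref{sec:largestatement}.

Now take the case studied in \cite{fgs}: the lattice is $\Z\gamma\oplus\Z\eta$ with $\bra\gamma,\eta\ket=\kappa>0$, and the only nonzero BPS invariants in the chamber $U^+=\{\Im Z(\gamma)/Z(\eta)>0\}$ are $\Omega(\gamma)=\Omega(\eta)=1$. Let $\beta=p\gamma+q\eta$ with $p,q>0$. A tropical degree $\bw$ is a pair of partitions of $p$ and $q$, with parts $w_1,\dots,w_n$ in all.

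\begin{corollary}\label{cor:kronecker}
Near the wall $\del U^+$, formula \eqref{main} holds with
\[
\hdt_R(\beta,Z)=\sum_{\bw}\frac{(-\kappa)^{n-1}}{|\Aut\bw|\prod_iw_i^2}\,F_\bw(\sigma),\qquad\sigma=\sqrt{2R}\;\frac{\Im\big(\bar Z(\gamma)Z(\eta)\big)}{|Z(\beta)|}.
\]
Here $F_\bw(\sigma)$ is the expected count, with Mikhalkin multiplicities, of the tropical curves of degree $\bw$ whose last vertex comes before the point $\sigma\beta$. It increases strictly from $0$ to $N^{\rm trop}(\bw)$ as $\sigma$ runs over $\R$.
\end{corollary}

This sharpens the analytic statements of \cite{fgs}, and also corrects them. Corollary 1.3 of that paper gives an expansion at the wall with coefficients $N^{\rm trop}(\bw)$ and a power $R^{-1}$. The power is in fact $R^{-1/2}$, and the coefficients at the wall are the smaller numbers $F_\bw(0)$, which in general depend transcendentally on $Z$ (Example \ref{ex:wall}). The reason is that trees with several vertices are not negligible within distance $R^{-1/2}$ of the wall. The full invariants $N^{\rm trop}(\bw)$ are reached exactly when $\sigma\to+\infty$.\\

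\noindent\textbf{Symmetric spectrum.} Without positivity $\Xi_\beta$ is an infinite series, and Theorem \ref{thm:large} is a statement about its sum, with no auxiliary formal parameter. Theorem \ref{thm:exact} is an identity of formal series. Proposition \ref{prop:conv} gives conditions under which its right hand side converges absolutely for large $R$. We make no claim about convergence of the full series at $R=0$.\\

\noindent\textbf{Relation to earlier work.} Perturbed diagrams with square-zero variables come from \cite{gps}, and iterated brackets were used as tropical multiplicities by Mandel \cite{mandel}. Our Lemma \ref{lem:scatter} combines these with Reineke's solution of the Harder-Narasimhan recursion \cite{reineke}. Other integral formulae for Joyce's functions are given in \cite{bt2,fgs,ap2}, and convergence of the tree series for large $R$ is studied in \cite{bs}.

For a class which splits into two primitive constituents, the error function profile at a wall was derived by Pioline \cite{pioline}, who asked for the non-primitive case. Gaussian averages of wall-crossing data appear in the physics of black holes \cite{ap1,pr}. Gaussian smoothings of walls are also the input of Chan, Leung and Ma's analysis of the Maurer-Cartan equation \cite{clm}.\\

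\noindent\textbf{Plan of the paper.} Section \ref{sec:setup} constructs $\nabla(RZ)$ by a factorisation on a line. Section \ref{sec:exact} proves Theorem \ref{thm:exact} for $R>0$, and Section \ref{sec:conformal} treats $R=0$. Section \ref{sec:large} proves Theorem \ref{thm:large} and Corollary \ref{cor:kronecker}.

\section{Stability data and their connections}\label{sec:setup}

\subsection{Nilpotent stability data} Let $\Gamma$ be a lattice and let $\n$ be a finite-dimensional $\Gamma$-graded complex Lie algebra, nilpotent of class $k$. We multiply in the quotient of $U(\n)$ by the $(k+1)$-st power of its augmentation ideal. This algebra contains $\n$ and the group $\exp\n$. An element $Z\in\Hom(\Gamma,\C)$ acts as a derivation, with $[Z,b]=Z(\gamma)b$ for $b\in\n_\gamma$.

\emph{Stability data} consist of $Z$ and elements $a(\gamma)\in\n_\gamma$ such that $Z(\gamma)\ne0$ whenever $a(\gamma)\ne0$. In that case the class $\gamma$ and the ray $\ell_\gamma=-\R_{>0}Z(\gamma)$ are called \emph{active}. The Stokes factor of a ray is $S_\ell=\exp\sum_{\ell_\gamma=\ell}a(\gamma)$. The data are \emph{generic} if elements $a(\gamma)$ with the same ray commute.

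This covers both settings of \cite{fgs}. For \emph{positive} data, supported in a strictly convex cone which $Z$ maps into an open half-plane, we take the subalgebra generated by the $a(\gamma)$ and truncate by degree. For other data we replace $a(\gamma)$ by $\tau^{p(\gamma)}a(\gamma)$, with integers $p(\gamma)\ge\|\gamma\|$, and take the subalgebra generated modulo a power of $\tau$. Statements about formal series are inverse limits of statements about such $\n$.

The \emph{Kontsevich-Soibelman Lie algebra} $\g$ of a skew form $\bra-,-\ket$ on $\Gamma$ has basis $e_\gamma$, bracket $[e_\gamma,e_\eta]=\bra\gamma,\eta\ket e_{\gamma+\eta}$ and commutative product $e_\gamma e_\eta=e_{\gamma+\eta}$. We write $\exp_*$ for the commutative exponential. We scale the norm on $\Gamma$ so that $|\bra\gamma,\eta\ket|\le\|\gamma\|\|\eta\|$, and $\|\gamma\|\geq1$ for $\gamma\neq0$.

\subsection{The Riemann-Hilbert problem}\label{sec:RH} Let $R>0$ and $X^0=\exp(RZ/z+Rz\bar Z)$. We look for $X=YX^0$, with $Y$ valued in $\exp\n$, such that:
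\begin{enumerate}
\item $Y$ is bounded and holomorphic off the active rays, and continuous up to either side of them;
\item the value of $X$ on the clockwise side of $\ell$ is its value on the other side multiplied on the right by $S_\ell$;
\item $Y\to1$ as $z\to0$.
\end{enumerate}
There is at most one solution, by Liouville's theorem. We put $\nabla(RZ)=d-dX\,X^{-1}$. For the algebra $\g$ this is the connection of \cite{fgs} in the gauge given by its frame.

The problem is unchanged if $Z$ and $z$ are rotated by the same angle, so we may assume that no active class has real central charge. Let $\HH$ be the open upper half-plane and put
\[
S_\pm=\prod^{\longrightarrow}_{-\ell\subset\pm\HH}S_\ell ,
\]
where the factors are written from left to right in clockwise order.

\subsection{Reduction to a line} Use the coordinate $u=-\ii/t=-\ii R/z$. Then
\[
X^0=\exp(\ii uZ-\ii R^2\bar Z/u),
\]
and $\ell_\gamma$ becomes the ray $\ii\R_{>0}\bar Z(\gamma)$. For real $u$ define
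\[
J(u)=\Ad_{X^0(u)}S_+\quad(u>0),\qquad J(u)=\Ad_{X^0(u)}S_-^{-1}\quad(u<0).
\]
With $J(0)=1$, the function $J-1$ is a Schwartz function.

Let $\cW$ be the Wiener algebra of functions $F(u)=\int e^{\ii ux}\widehat F(x)dx$ with $\widehat F\in L^1(\R)$. Let $P_\pm$ be the projections which restrict $\widehat F$ to $\pm x>0$. Their images $\cW_\pm$ are subalgebras. Elements of $\cW_\pm$ extend holomorphically to $\pm\HH$, are continuous on its closure, and vanish at infinity. Since $\n\otimes\cW$ is the direct sum of the subalgebras $\n\otimes\cW_\pm$, induction on the lower central series gives a unique \emph{Wiener-Hopf factorisation}
\[
J=Y_-^{-1}Y_+,\qquad Y_\pm\in\exp(\n\otimes\cW_\pm).
\]
Putting $\Delta=Y_+-Y_-$, we have
\begin{equation}\label{WH}
Y_\pm=1\pm P_\pm\Delta,\qquad\Delta=(1-P_-\Delta)(J-1).
\end{equation}
The second equation shows that $\widehat\Delta$ is bounded and continuous.

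\begin{lem}\label{lem:line}
The Riemann-Hilbert problem has a solution, and $Y=Y_\pm$ on $\pm\ii\R_{>0}$. The connection has the form \eqref{gmn}, with $H=Y_\pm(0)$ and $f_R=-[Z,\widehat\Delta(0)]$.
\end{lem}

\begin{proof}
Start from $X=Y_\pm X^0$ on $\pm\ii\R_{>0}$, and extend it over $\pm\HH$ by multiplying by $S_\ell^{\pm1}$ at each active ray, as (2) prescribes. The relation $Y_+=Y_-J$ says that (2) then holds on the real axis too. A factor $S_\ell$ is used only between $\ell$ and the nearest real half-axis. These make an acute angle, so $\Ad_{X^0}S_\ell\to1$ there as $u\to0,\infty$. Hence $Y$ is a solution, with $Y\to1$ as $u\to\infty$ and $Y\to H$ as $u\to0$.

By (2), each branch of $Y$ continues slightly across the rays with the same limits. So $u\del_uY\to0$ at both ends, by Cauchy's estimates. The function
\[
\del_uX\,X^{-1}=\del_uY\,Y^{-1}+\Ad_Y(\ii Z+\ii R^2\bar Z/u^2)
\]
has no jumps, and Liouville's theorem gives
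\begin{equation}\label{uform}
\del_uX\,X^{-1}=\ii Z-f_R/u+\ii R^2\Ad_H\bar Z/u^2
\end{equation}
for some $f_R$. This is \eqref{gmn}. Finally $Y_+=1+\ii\widehat\Delta(0)/u+o(1/u)$ as $u\to\infty$ in a sector around $\ii\R_{>0}$, and so $\del_uY_+=O(u^{-2})$ on that ray. Comparing the terms in $1/u$ gives $f_R$.
\end{proof}

\section{The connections $\nabla(RZ)$ from tropical curves}\label{sec:exact}

\subsection{Incoming data}

\begin{definition}\label{def:incoming}
\emph{Incoming data} consist of a finite set $\cJ=\cJ_+\sqcup\cJ_-$ and, for each $j\in\cJ_\pm$, a class $\gamma_j$ with $\pm\Im Z(\gamma_j)>0$, an element $b_j\in\n_{\gamma_j}$ and a vector $v_j\in\HH$. We require that $b_j$ and $b_{j'}$ commute when $v_j$ and $v_{j'}$ are parallel, and that
\[
\prod^{\longrightarrow}_{j\in\cJ_+}\exp b_j=S_+,\qquad\prod^{\longrightarrow}_{j\in\cJ_-}\exp b_j=S_-^{-1},
\]
in the clockwise order of the $v_j$.
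\end{definition}

Incoming data always exist. Indeed $\log S_\pm$ lies in the subalgebra spanned by the $\n_\gamma$ with $\pm\Im Z(\gamma)>0$. By induction on its lower central series, $S_\pm^{\pm1}$ is a finite product of exponentials of its homogeneous elements. Any pairwise non-parallel $v_j$ in the right order will then do.

There is a standard choice. In a connected positive family with central charges in $\HH$, the wall-crossing formula says that $S_+$ is constant. So for any generic point $Z_0$ we may take the active classes at $Z_0$, with
\begin{equation}\label{standard}
b_j=a(\gamma_j,Z_0),\qquad v_j=Z_0(\gamma_j).
\end{equation}
For generic data which are not positive we may use \eqref{standard} on $\cJ_+$, with $Z_0=Z$. On $\cJ_-$ we take $b_j=-a(\gamma_j)$ and $v_j=e^{\ii\delta}\bar Z(\gamma_j)$ for a small general $\delta\in\R$.

\subsection{Tropical curves with prescribed moments} Fix $\bj=(j_1,\dots,j_n)\in\cJ^n$, and abbreviate $\gamma_{j_i},b_{j_i},v_{j_i}$ to $\gamma_i,b_i,v_i$. Put $\beta_\bj=\sum\gamma_i$ and $\det(v,p)=\Im(\bar vp)$. For $x\in\R^n$ and nonempty $I\subset[n]=\{1,\dots,n\}$ let
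\[
v_I=\sum_{i\in I}v_i,\qquad x_I=\sum_{i\in I}x_i,\qquad L_I=\{p\in\C:\det(v_I,p)=x_I\}.
\]
Translating all the lines by $p$ adds $\det(v_i,p)$ to $x_i$.

We define \emph{tropical curves with leaves $I$} recursively. Each has an outgoing end in $L_I$, oriented by $v_I$, and a multiplicity in $\n$. The only curve with leaves $\{i\}$ is the line $L_i$. It is its own outgoing end and has multiplicity $b_i$. Suppose that $C',C''$ have disjoint sets of leaves $I',I''$, that $\arg v_{I'}>\arg v_{I''}$, and that their outgoing ends cross at $p$. Cutting these ends at $p$ and attaching the ray $p+\R_{\ge0}v_{I'\cup I''}$ gives a curve $C$ with leaves $I'\cup I''$ and
\[
\Mult(C)=[\Mult(C'),\Mult(C'')].
\]
Thus our curves are balanced trivalent trees mapped to the plane. When the $v_i$ lie in a lattice they are the rational tropical curves of \cite[Section 2]{gps}. In general we allow arbitrary slopes.

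Call $x$ \emph{general} if the lines $L_I$ are distinct, $x_I\neq0$ for $I\ne[n]$, and the following holds: for disjoint $I',I''$, a point of $L_{I'}\cap L_{I''}$ is not real and lies on no line $L_I$ other than $L_{I'},L_{I''},L_{I'\cup I''}$. The linear form $x_I$ lies in the span of $x_{I'}$ and $x_{I''}$ only for these three sets $I$. It follows that $x$ is general outside finitely many hyperplanes. None of them is $\{x_{[n]}=0\}$: the conditions on the relative position of the lines are translation invariant, and the others exclude only $x_I=0$ and $x_{I'}/\Im v_{I'}=x_{I''}/\Im v_{I''}$.

For general $x$ with $x_{[n]}=0$ we set
\[
N_\bj(x)=\sum_C\Mult(C),
\]
summing over the curves with leaves $[n]$ whose outgoing end contains the origin.

Next adjoin central variables $\epsilon_1,\dots,\epsilon_n$ with $\epsilon_i^2=0$, and put $\epsilon^I=\prod_{i\in I}\epsilon_i$. The outgoing end of a curve $C$ with leaves $I$ is a \emph{wall}, and carries the factor $1+\epsilon^I\Mult(C)$. Let $\Theta_+$ be the product of the factors of the walls crossing $\R_{<0}$, in the order in which they are met when moving leftwards. Define $\Theta_-^{-1}$ in the same way using $\R_{>0}$. We write $\Theta^\pm_\bj(x)$ for the coefficient of $\epsilon^{[n]}$ in $\Theta_\pm$.

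\subsection{The formula}\label{sec:statement} For $j\in\cJ_\pm$ and $R\ge0$ let
\[
\chi_j(u)=\mathbf 1_{\pm u>0}\exp\big(\ii uZ(\gamma_j)-\ii R^2\bar Z(\gamma_j)/u\big).
\]
The integral $\int_0^\infty e^{-Au-B/u}du=2\sqrt{B/A}\,K_1(2\sqrt{AB})$ gives
\[
\phi_j(x):=\widehat\chi_j(x)=\pm\frac{\zeta K_1(\zeta)}{2\pi\ii\,(x-Z(\gamma_j))},\qquad\zeta=2R\sqrt{\bar Z(\gamma_j)(Z(\gamma_j)-x)},
\]
with the principal square root. Put $\phi_\bj(x)=\prod_i\phi_{j_i}(x_i)$ and $d^{n-1}x=dx_1\cdots dx_{n-1}$.

\vskip.2cm
\noindent\textbf{Theorem \ref{thm:exact} (precise statement).} \emph{For any stability data on $\n$, any incoming data and any $R>0$,}
\begin{align}
Y_\pm(u)&=1+\sum_{n\geq1}\frac1{n!}\sum_{\bj\in\cJ^n}\int_{\R^n}\Theta^\pm_\bj(x)\,e^{\ii ux_{[n]}}\phi_\bj(x)\,d^nx\qquad(\pm\Im u\ge0),\label{Yformula}\\
f_R&=-\sum_{n\geq1}\frac1{n!}\sum_{\bj\in\cJ^n}Z(\beta_\bj)\int_{x_{[n]}=0}N_\bj(x)\,\phi_\bj(x)\,d^{n-1}x.\label{fformula}
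\end{align}
\emph{At $R=0$ the integrals in \eqref{fformula} converge absolutely and give $\lim_{R\to0}f_R$. For positive data this is Joyce's function.}
\vskip.2cm

Terms with $n>k$ vanish. We prove the formulae in the next two subsections, and the claims about $R=0$ in Section \ref{sec:conformal}.

\subsection{A perturbed scattering diagram} Let $b_I$ be the product of the $b_i$, $i\in I$, in clockwise order. For all $x\in\R^n$ define
\begin{equation}\label{kernel}
D_\bj(x)=\sum_{(I_1,\dots,I_r)}(-1)^{r-1}\,b_{I_1}\cdots b_{I_r}\prod_{l=1}^{r-1}\mathbf 1\big[x_{I_1}+\dots+x_{I_l}<0\big],
\end{equation}
summing over ordered partitions of $[n]$ into nonempty sets.

\begin{lem}\label{lem:scatter}
For general $x$ we have $\Theta^\pm_\bj(x)=\pm\mathbf 1[\pm x_{[n]}>0]\,D_\bj(x)$. If moreover $x_{[n]}=0$, then $N_\bj(x)=D_\bj(x)$.
\end{lem}

\begin{proof}
Let $\Pi(y)$ be the product of the wall factors met when moving leftwards along $\R+\ii y$. For $y\ll0$ only the lines $L_i$ are met, and non-parallel ones come in clockwise order. Parallel ones commute, so $\Pi(y)$ equals
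\[
S:=1+\sum_{I\neq\emptyset}\epsilon^Ib_I.
\]

We claim that $\Pi(y)$ is constant. Walls whose sets of leaves intersect have commuting factors, because $\epsilon_i^2=0$. So only the points $p\in L_{I'}\cap L_{I''}$ with $I',I''$ disjoint matter. Say $\arg v_{I'}>\arg v_{I''}$. Let $1+M'$, $1+M''$ and $1+M$ be the total factors on $L_{I'}$, $L_{I''}$ and $L_{I'\cup I''}$ just below $p$. Since $x$ is general, the only walls starting at $p$ are those on $L_{I'\cup I''}$, and they add $[M',M'']$ to $M$. The claim follows from the identity
\[
(1+M')(1+M)(1+M'')=(1+M'')(1+M+[M',M''])(1+M').
\]

Now take $y=0$. Writing $N=N_\bj(x)$ if $x_{[n]}=0$, and $N=0$ otherwise, we get $S=\Theta_-^{-1}(1+\epsilon^{[n]}N)\Theta_+$. Hence
\begin{equation}\label{Dsplit}
D:=\Theta_-(S-1)=\Theta_+-\Theta_-+\epsilon^{[n]}N.
\end{equation}
The line $L_I$ meets $\R$ at $-x_I/\Im v_I$. So $\Theta_\pm-1$ involves only monomials $\epsilon^I$ with $\pm x_I>0$. If $\pi_-$ is the projection onto the monomials with $x_I<0$, then $\Theta_-=1-\pi_-D$, and
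\[
D=(1-\pi_-D)(S-1).
\]
Iterating this equation shows that the coefficient of $\epsilon^{[n]}$ in $D$ is \eqref{kernel}. The Lemma now follows from \eqref{Dsplit}.
\end{proof}

\subsection{Averaging over the moments} We state the next step for arbitrary densities, since we will also use it for Gaussians.

\begin{lem}\label{lem:average}
Let $\chi_j$, $j\in\cJ$, be any Schwartz functions, and let $\phi_j=\widehat\chi_j$. The Wiener-Hopf factors of $J=\prod^{\to}_{j\in\cJ}\exp(\chi_jb_j)$ are given by \eqref{Yformula}, and for every $\xi\in\R$
\begin{equation}\label{Deltahat}
\widehat\Delta(\xi)=\sum_{n\ge1}\frac1{n!}\sum_{\bj\in\cJ^n}\int_{x_{[n]}=\xi}D_\bj(x)\,\phi_\bj(x)\,d^{n-1}x.
\end{equation}
\end{lem}

\begin{proof}
By the multinomial theorem,
\[
J-1=\sum_{n\ge1}\frac1{n!}\sum_{\bj\in\cJ^n}b_{[n]}\int_{\R^n}e^{\ii ux_{[n]}}\phi_\bj(x)\,d^nx.
\]
Solve \eqref{WH} by iteration, which terminates by nilpotency. Consider the term containing $r$ copies of $J-1$, with $n_1,\dots,n_r$ integration variables, and let $n=\sum n_l$. Each projection $P_-$ inserts the condition that the sum of the variables introduced so far is negative. So the integrand is the summand of \eqref{kernel} for the partition of $[n]$ into consecutive blocks of sizes $n_l$, with coefficient $1/\prod n_l!$.

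There are $n!/\prod n_l!$ ordered partitions with these block sizes. They all contribute equally after summing over $\bj$ and integrating. This proves \eqref{Deltahat} for almost every $\xi$.

Both sides of \eqref{Deltahat} are continuous in $\xi$. To see this on the right, eliminate in each summand a variable of the last block $I_r$. It does not occur in the indicator functions, so dominated convergence applies. Finally \eqref{Yformula} follows from $Y_\pm=1\pm P_\pm\Delta$ and Lemma \ref{lem:scatter}.
\end{proof}

For the functions $\chi_j$ of Section \ref{sec:statement}, Definition \ref{def:incoming} says that $\prod^\to\exp(\chi_jb_j)$ is the jump $J$ of Section \ref{sec:setup}. This proves \eqref{Yformula}. Formula \eqref{fformula} follows from \eqref{Deltahat} at $\xi=0$, together with Lemmas \ref{lem:line} and \ref{lem:scatter}.

\subsection{Convergence} We record two estimates which are also needed in Section \ref{sec:large}. For $R\ge1$, the substitution $u=\pm Re^s$ gives
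\begin{equation}\label{phibound}
\|\phi_j\|_{L^1}+\|\phi_j\|_{L^\infty}\le C\big(\|\chi_j\|_{H^1}+\|\chi_j\|_{L^1}\big)\le C'R\,(1+|Z(\gamma_j)|)\,e^{-2R|\Im Z(\gamma_j)|},
\end{equation}
where $C'$ depends only on a lower bound for $|\Im Z(\gamma_j)|$. Cayley's formula $\sum_T\prod y_i^{\deg i}=\prod y_i\,(\sum y_i)^{n-2}$, for trees $T$ on $[n]$, gives
\begin{equation}\label{cayley}
\Big(\sum_i\|\gamma_i\|\Big)\sum_T\prod_{\{i,l\}\in T}|\bra\gamma_i,\gamma_l\ket|\le n!\prod_ie^{2\|\gamma_i\|}.
\end{equation}

\begin{proposition}\label{prop:conv}
Consider countably many incoming data $b_j=c_je_{\gamma_j}\in\g$. Suppose that $|\Im Z(\gamma_j)|\ge c\|\gamma_j\|$ and $\sum_j|c_j|e^{-A\|\gamma_j\|}<\infty$ for some $c,A>0$. Then for large $R$ the untruncated series \eqref{fformula} converges absolutely in $\ell^1(\Gamma)$.
\end{proposition}

\begin{proof}
Number the leaves so that $\mu_i=\Re v_i/\Im v_i$ is nondecreasing. For a tree $T$ on $[n]$ let $\mathcal C_T$ be the cone in $\{x_{[n]}=0\}$ spanned by the vectors $\delta_i-\delta_l$, where $\{i<l\}$ is an edge and the $\delta_i$ are the coordinate vectors. We claim that for almost every $x$
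\begin{equation}\label{spanning}
N_\bj(x)=e_{\beta_\bj}\prod_ic_i\sum_T\mathbf 1[x\in\mathcal C_T]\prod_{\{i<l\}\in T}\bra\gamma_i,\gamma_l\ket .
\end{equation}
This is a version of the sum over trees of Joyce and Song \cite{js}.

We use induction on $n$, the case $n=1$ being trivial. If $n\geq2$ and all $v_i$ are parallel, both sides vanish. Otherwise translate the lines by $sv_{[n]}$, $s\geq0$. For large $s$ the left side vanishes, since every last vertex has passed the origin. So does the right side: we have $\sum\mu_ix_i\le0$ on each $\mathcal C_T$, whereas
\[
\sum_i\mu_i\det(v_i,v_{[n]})=\sum_{i<l}\Im v_i\,\Im v_l\,(\mu_i-\mu_l)^2>0 .
\]
Both sides change only when some $x_I$ decreases through zero, and then $\arg v_I>\arg v_{I^c}$. The left side loses $[N_I,N_{I^c}]$, where $N_I$ is the count for the leaves $I$. On the right only trees with a single edge $\{i,l\}$ between $I\ni i$ and $I^c\ni l$ are affected. Such a tree is lost if $i<l$ and gained if $l<i$, so in both cases this edge contributes $-\bra\gamma_i,\gamma_l\ket$ to the change. Summing over $i,l$ and using the inductive hypothesis gives $-[N_I,N_{I^c}]$ again. This proves \eqref{spanning}.

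By \eqref{phibound}, \eqref{cayley} and \eqref{spanning}, the series is bounded by
\[
C\sum_n\Big(\sum_jC|c_j|\,e^{(2-cR)\|\gamma_j\|}\Big)^n,
\]
which is finite for large $R$.
\end{proof}

\section{The $R\to0$ limit and Joyce functions}\label{sec:conformal}

Let $f_0$ be the right hand side of \eqref{fformula} at $R=0$. The following result completes the proof of Theorem \ref{thm:exact}, and makes \cite[Theorem 4.2]{fgs} quantitative.

\begin{theorem}\label{thm:conformal}
The integrals defining $f_0$ converge absolutely. As $R\to0$, the coefficients of \eqref{gmn} converge to those of $d-(-Z/t^2+f_0/t)dt$ with error $O(R^2|\log R|^k)$. This rate is optimal for every $k$. For positive data the limit is the connection of Bridgeland and Toledano Laredo.
\end{theorem}

\subsection{The residue} Put $L=|\log R|$, assume $R\le e^{-2}$, and indicate the dependence on $R$ by a superscript. The $L^1$ norm and the total variation of $\chi^R_j$ are bounded uniformly in $R\geq0$. Hence $|\phi^R_j(x)|\le C/(1+|x|)$, and so
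\[
\|\phi_j^R\|_{L^p}\le C/(p-1)\qquad(1<p\le2).
\]
Recall Young's inequality: $\|F_1*\dots*F_n\|_{L^\infty}\le\prod\|F_i\|_{L^{p_i}}$ when $\sum(1-1/p_i)=1$. Since $D_\bj$ is bounded, it shows that \eqref{Deltahat} converges absolutely at $R=0$ and defines a bounded function $\widehat\Delta^0$.

Next, for some $c>0$,
\[
\|\phi^R_j-\phi^0_j\|_{L^\infty}\le\int_0^\infty e^{-cu}\min(2,CR^2/u)\,du\le CR^2L.
\]
Interpolating with the $L^2$ bound, and using $R^{-4/L}=e^4$, gives the same estimate in $L^q$ for $q=L$. Now replace the factors $\phi^R_{j_i}$ in \eqref{Deltahat} by $\phi^0_{j_i}$ one at a time. For $n\geq2$ apply Young's inequality with the exponent $q$ for the difference, and with $1-1/p=1/((n-1)L)$ for the other factors. Each of these has norm $O(L)$. As $n\le k$, we obtain
\begin{equation}\label{rate}
\|\widehat\Delta^R-\widehat\Delta^0\|_{L^\infty}=O(R^2L^k),\qquad f_R=f_0+O(R^2L^k).
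\end{equation}

\subsection{The pole at infinity} The argument here parallels the description of Sabbah orbits in $tt^*$ geometry \cite{hs}. Put $\nu=R^2$. By \eqref{WH}, $Y_\pm$ depend smoothly on $\nu>0$ in the norm of $\cW$. The function
\[
\del_\nu X\,X^{-1}=\del_\nu Y_\pm\,Y_\pm^{-1}-\ii u^{-1}\Ad_{Y_\pm}\bar Z
\]
has no jumps and vanishes at $u=\infty$, so it equals $-\ii u^{-1}\Ad_H\bar Z$. Together with \eqref{uform} this gives $(u\del_uX+\nu\del_\nu X)X^{-1}=\ii uZ-f_R$. Letting $u\to0$ we find
\[
R\,\del_RH=-2f_RH .
\]
Since $f_R$ is bounded and lies in $\n$, iterating this equation gives $H=O(L^k)$. By \eqref{rate} the derivative of $R^{2f_0}H$ is then integrable at $0$. So $R^{2f_0}H$ has a limit in $\exp\n$. As $(\ad f_0)^k$ annihilates $\n$, we conclude that
\begin{equation}\label{thirdterm}
R^2\Ad_H\bar Z=\frac{R^2(2L)^k}{k!}(\ad f_0)^k\bar Z+O(R^2L^{k-1}).
\end{equation}

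For optimality take the Kronecker data of the Introduction, truncated in total degree $k$. Then $2\pi\ii f_0=-e_\gamma-e_\eta$ plus terms of higher degree. For $k\ge2$ the coefficient of $e_{\gamma+(k-1)\eta}$ in $(\ad f_0)^k\bar Z$ is $\pm(2\pi\ii)^{-k}\kappa^{k-1}\bar Z(\gamma-\eta)$, which is nonzero for general $Z$. For $k=1$ the coefficient of $e_\gamma$ is nonzero.

\subsection{Identification of the limit} We use the following result of \cite{bt1,bt2}, in the sign convention of \cite[Theorem 4.2]{fgs}. For positive data there is a unique connection \eqref{btl} with Stokes factors $S_\ell$, and its residue is Joyce's function. We may assume that the central charges lie in $\HH$. Then $S_-=1$, and $S_+$ determines the $S_\ell$.

By \eqref{rate}, $Y_\pm$ converges locally uniformly on $\pm\HH$ to a function $Y^0_\pm=1+O(1/|\Im u|)$. By \eqref{rate} and \eqref{thirdterm}, the coefficients of \eqref{uform} converge locally uniformly on $\C^*$. So the $Y^0_\pm e^{\ii uZ}$ are flat sections of the limit connection, and their continuations across the real axis are still related by $S_\pm$.

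These are the canonical solutions in $\pm\HH$. Indeed, no nonzero class of the positive cone has real central charge, so a constant $g\in\exp\n$ with $\Ad_{e^{\ii uZ}}g\to1$ along every ray of $\HH$, or of $-\HH$, equals $1$. Hence the limit has the Stokes factors $S_\ell$, and Theorem \ref{thm:conformal} is proved.

\begin{example}
Take two leaves with $\arg v_1>\arg v_2$ and central charges $Z_1,Z_2\in\HH$. Then $N(x,-x)=\mathbf 1[x>0]\,[b_1,b_2]$, and the coefficient of $[b_1,b_2]$ in $f_0$ is
\[
\frac1{(2\pi\ii)^2}\int_0^\infty\frac{(Z_1+Z_2)\,dx}{(x-Z_1)(x+Z_2)}=\frac{\log(Z_2/Z_1)+\pi\ii}{(2\pi\ii)^2}.
\]
This is Joyce's function $F_2$. In the same way, taking $\n$ free nilpotent and extracting the coefficient of a word expresses each of his universal multilogarithms, for arguments in a half-plane, as an integral over tropical curves.
\end{example}

\section{The $R\to\infty$ limit and random tropical curves}\label{sec:large}

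\subsection{General setup}\label{sec:largestatement} Let $a(\gamma,Z)=-\dt(\gamma,Z)e_\gamma$ be a family of stability data on $\g$ which is continuous at $Z_*$ in the sense of \cite[Section 2.3]{ks}. This means two things. The support property $\|\gamma\|\le C|Z(\gamma)|$ holds for active classes, uniformly near $Z_*$. And for a strictly convex sector whose boundary is not active at $Z_*$, each graded component of the logarithm of the ordered product of the $S_\ell$ in the sector is constant near $Z_*$.

Fix $\beta$ with $Z_*(\beta)\ne0$. We assume that for some $A$
\begin{equation}\label{growth}
|\dt(\gamma,Z)|\le e^{A\|\gamma\|}\quad\text{for all $Z$ near $Z_*$.}
\end{equation}
This is needed only for classes which occur in decompositions of $\beta$ into active classes. It is therefore automatic for positive data.

Let $Z$ be generic. Let $T$ be a rooted tree whose vertices $v$ are decorated by active classes $\gamma_v$, with root class $\gamma_T$ and total class $\beta(T)$. Orient its edges away from the root. Following \cite[Section 3.6]{fgs}, put
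\begin{align*}
W_T&=\frac{\gamma_T}{|\Aut T|}\prod_v\dt(\gamma_v,Z)\prod_{v\to v'}\bra\gamma_{v'},\gamma_v\ket,\\
G_T(z)&=\frac1{4\pi\ii}\int_{\ell_{\gamma_T}}\frac{dz'}{z'}\,\frac{z'+z}{z'-z}\,e^{RZ(\gamma_T)/z'+Rz'\bar Z(\gamma_T)}\prod_{T'}G_{T'}(z'),
\end{align*}
where $T'$ runs over the branches at the root. Trees with $W_T=0$ are omitted, so adjacent vertices have distinct rays. We set $\Xi_\beta=\sum_{\beta(T)=\beta}W_TG_T$.

Call a class $\gamma$ \emph{aligned} if $Z_*(\gamma)\in(0,1]\,Z_*(\beta)$. After a rotation we may assume $Z_*(\beta)\in\ii\R_{>0}$. Choose a generic $Z_0$ close to $Z_*$, and use \eqref{standard} to form incoming data from the aligned classes which are active at $Z_0$. There are finitely many, by the support property. Define real linear forms $\theta,m$ on $\Gamma$ by
\[
\theta+\ii m=\ii\,\frac{|Z(\beta)|}{Z(\beta)}\,Z .
\]
Thus $\theta(\beta)=0$ and $m(\beta)=|Z(\beta)|$. Let the moments $x_i$ be independent Gaussian random variables with
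\begin{equation}\label{gauss}
\E\,x_i=\sqrt{2R}\,\theta(\gamma_i),\qquad\operatorname{Var}x_i=m(\gamma_i),
\end{equation}
and define
\begin{equation}\label{hdt}
\hdt_R(\beta,Z)\,e_\beta=-\sum_{n\ge1}\frac1{n!}\sum_{\bj\in\cJ^n,\ \beta_\bj=\beta}\E\big[N_\bj(x)\,\big|\,x_{[n]}=0\big].
\end{equation}

\vskip.2cm
\noindent\textbf{Theorem \ref{thm:large} (precise statement).} \emph{Let $\Sigma$ be a closed sector not containing $\ell_\beta(Z_*)$. There are a neighbourhood $\mathcal V$ of $Z_*$ and $R_0>0$ with the following property. For generic $Z,Z_0\in\mathcal V$, for $R\ge R_0$, and for $z\in\Sigma$ on no active ray, the series $\Xi_\beta$ converges absolutely and satisfies \eqref{main}. The implied constant is independent of $Z$, $R$ and $z$. In general $O(R^{-1/2})$ cannot be replaced by $o(R^{-1/2})$.}
\vskip.2cm

The value $z=0$ is allowed, and gives the asymptotics of the frame $g(RZ)$ of \cite{fgs}. The proof occupies Sections \ref{sec:model}--\ref{sec:optimal}.

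\subsection{The Gaussian model}\label{sec:model} In this subsection $\n$ is arbitrary. Fix incoming data with $\cJ_-=\emptyset$, and let $Z=\theta+\ii m$ vary in a compact set on which all $m(\gamma_j)>0$. All estimates are uniform in $Z$ and in $R\ge1$.

Let $\Lambda$ be the automorphism which multiplies elements of degree $\alpha$ by $e^{2Rm(\alpha)}$. Parametrise the positive $u$-axis by
\[
u=Re^s,\qquad w=\sqrt{2R}\,\sinh s\in\R .
\]
Then
\[
\Lambda J=\Ad_{\exp(\ii\sqrt{2R}\,w\theta-Q_R(w)m)}S_+,\qquad Q_R(w)=2R\Big(\sqrt{1+w^2/2R}-1\Big).
\]
Define $J^\infty(w)$ by replacing $Q_R(w)$ with $w^2/2$. Let $Y_\pm^\infty$ be its Wiener-Hopf factors in the variable $w$, and put $\Delta^\infty=Y^\infty_+-Y^\infty_-$. Lemma \ref{lem:average} applies to $J^\infty$, with $\phi_j$ the Gaussian densities \eqref{gauss}.

Let $\mathcal B$ be the space of functions of $w$ with finite norm $\|F\|_\cW+\int(1+|w|)|F|\,dw$.

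\begin{lem}\label{lem:model}
As functions of $w$, both $\Lambda\Delta$ and $\Delta^\infty$ are bounded in $\mathcal B$, and their difference is $O(R^{-1/2})$ in $\mathcal B$. Moreover $\Lambda Y_\pm=Y_\pm^\infty+O(R^{-1/2})$ uniformly in $w\in\R$.
\end{lem}

\begin{proof}
Suppose that $|q|+|q'|\le Be^{-c|w|}$. Since $H^1\subset\cW$, multiplication by $e^{\ii\lambda w}q(w)$ maps both $\cW$ and the Sobolev space $W^{1,\infty}$ to $\mathcal B$. Its norm is $O(B)$, independently of $\lambda\in\R$. We have
\[
Q_R\ge\sqrt2|w|-2,\qquad0\le\frac{w^2}2-Q_R\le\frac{w^4}{16R},\qquad|Q_R'-w|\le\frac{|w|^3}{4R}.
\]
So multiplication by $\Lambda J-1$ and by $J^\infty-1$ are uniformly bounded operators from $\cW+W^{1,\infty}$ to $\mathcal B$, and they differ by $O(R^{-1})$.

For $u\in\pm\HH$ we have
\begin{equation}\label{cauchy}
Y_\pm(u)=1+\frac1{2\pi\ii}\int_0^\infty\frac{\Delta(u')\,du'}{u'-u}.
\end{equation}
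The identity $2(\sinh s'-\sinh s)=(e^{s'}-e^s)(1+e^{-s-s'})$ gives
\[
\frac{du'}{u'-u}=\frac{dw'}{w'-w}+\frac{dw'}{\sqrt{2R}\,(1+e^{s+s'})\cosh s'}.
\]
For real $s$ the last kernel and its $w$-derivative are $O(R^{-1/2})$. Divided by $2\pi\ii$, it defines an operator $E\colon\mathcal B\to W^{1,\infty}$ of norm $O(R^{-1/2})$. Near the positive axis $\Im u$ and $\Im w$ have the same sign. Taking boundary values in \eqref{cauchy} therefore gives
\[
\Lambda Y_\pm=1\pm P_\pm\Lambda\Delta+E\Lambda\Delta,\qquad\Lambda\Delta=(1-P_-\Lambda\Delta+E\Lambda\Delta)(\Lambda J-1),
\]
where $P_\pm$ now act in the variable $w$. Here one proves simultaneously, by induction on the powers of the augmentation ideal, that $\Lambda\Delta\in\mathcal B$.

The Gaussian model satisfies the same equations with $E=0$ and with $J^\infty$ in place of $\Lambda J$. Both systems are solved by at most $k$ iterations, and the Lemma follows.
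\end{proof}

At $u=R$, that is at $z=-\ii$, we have $w=0$ and $\Lambda=\Ad_{X^0}^{-1}$. So the flat sections become expected path-ordered products in a random scattering diagram.

\begin{proposition}
For any $\n$ and any incoming data, with Gaussian moments \eqref{gauss} for $Z=\theta+\ii m$,
\[
(X^0)^{-1}Y_\pm X^0\big|_{z=-\ii}=1+\sum_{n\ge1}\frac1{n!}\sum_{\bj\in\cJ_+^n}\E\,\Theta^\pm_\bj(x)+O(R^{-1/2}),
\]
locally uniformly in $Z$.
\end{proposition}

\begin{proof}
Apply $\Lambda$ to \eqref{Yformula}. By \eqref{phibound}, a leaf in $\cJ_+$ contributes a factor $O(R)$, and a leaf in $\cJ_-$ an exponentially small one. So we may discard $\cJ_-$. Now use Lemmas \ref{lem:model} and \ref{lem:average}.
\end{proof}

We need one more consequence of Lemma \ref{lem:model}. Let $\omega(s)$ be bounded with bounded derivative. As a function of $w$, the quotient $\omega(s)/\cosh s$ has Lipschitz constant $O(R^{-1/2})$. Therefore
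\begin{equation}\label{laplace}
\int_\R\omega\,\Lambda\Delta\,ds=\frac1{\sqrt{2R}}\int_\R\frac{\omega(s)}{\cosh s}\,\Lambda\Delta\,dw=\frac{2\pi\,\omega(0)}{\sqrt{2R}}\,\widehat{\Delta^\infty}(0)+O(R^{-1}).
\end{equation}

\subsection{Reduction to aligned trees} We return to the setting of Section \ref{sec:largestatement}. The following estimate is close to those of \cite{gmn,bs}. What matters is that it does not depend on the angles between the rays.

\begin{lem}\label{lem:tree}
If $M_v=R|Z(\gamma_v)|\ge1$ for all vertices $v$, then $|G_T(z)|\le\prod_vCM_ve^{-2M_v}$, with an absolute constant $C$.
\end{lem}

\begin{proof}
Parametrise each ray by $s=\log|z|$. Passing from one ray to another, at an angle $0<|\varphi|\le\pi$, is integration against
\[
\frac1{4\pi\ii}\coth\frac\varsigma2=\frac1{2\pi\ii\,\varsigma}+r(\varsigma),\qquad\varsigma=s'-s-\ii\varphi .
\]
The first term is a Fourier multiplier of modulus at most $1$. The functions $r$ and $r'$ are bounded on the strip $|\Im\varsigma|\le\pi$. So this operator maps $L^1\cap H^1$ to the algebra $H^1+W^{1,\infty}\subset L^\infty$, with norm bounded independently of $\varphi$. Multiplication by $e^{-2M\cosh s}$ maps this algebra back to $L^1\cap H^1$, with norm $O(Me^{-2M})$. The Lemma follows by induction on $T$.
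\end{proof}

Let $\mathcal S$ be the set of classes which are active at some point of a small neighbourhood $\mathcal V$ of $Z_*$. If $\mathcal V$ is small enough, then $\|\gamma\|\le C|Z(\gamma)|$ for all $\gamma\in\mathcal S$ and all $Z\in\mathcal V$. So only finitely many decompositions $\beta=\sum\gamma_v$ in $\mathcal S$ have $\sum|Z_*(\gamma_v)|\le|Z_*(\beta)|+1$. The triangle inequality at $Z_*$ is strict unless all $\gamma_v$ are aligned. Also $|Z(\gamma)/Z_*(\gamma)|\to1$ as $Z\to Z_*$, uniformly on $\mathcal S$. After shrinking $\mathcal V$ we therefore find $\delta>0$ such that every decomposition containing a non-aligned class satisfies
\[
\sum_v|Z(\gamma_v)|\ge|Z(\beta)|+2\delta\qquad(Z\in\mathcal V).
\]

For $\eps>0$ we have $CMe^{-2M}\le e^{-(2-2\eps)M}C_\eps e^{-\eps M}$. By Lemma \ref{lem:tree} and \eqref{cayley}, the sum of $\|W_T\||G_T|$ over the trees of class $\beta$ which contain a non-aligned class is at most
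\[
e^{-(2-2\eps)R(|Z(\beta)|+2\delta)}\sum_{n\ge1}\Big(\sum_{\gamma}C_\eps|\dt(\gamma,Z)|\,e^{2\|\gamma\|-\eps R|Z(\gamma)|}\Big)^n .
\]
Fix $\eps$ so small that the first factor is at most $e^{-2R(|Z(\beta)|+\delta)}$. By \eqref{growth} and the support property, the inner sum is at most $1/2$ for large $R$. So these trees are absorbed in the error term of \eqref{main}.

Finitely many trees remain. Let $\n\subset\g$ be spanned by the $e_\alpha$ with $\alpha$ a nonempty sum of aligned classes of $\mathcal S$, taken modulo those with $|Z_*(\alpha)|>|Z_*(\beta)|$. The remaining trees give the term of degree $\beta$ in the series $\Xi=\sum_TW_TG_Te_{\beta(T)}\in\Gamma\otimes\n$ of the stability data on $\n$ formed by the aligned classes.

These data have $S_-=1$, and their $S_+$ is constant near $Z_*$. To see this, apply continuity to a sector around $Z_*(\beta)$ which is so thin that the only classes of $\mathcal S$ in its closure with $|Z_*(\gamma)|\le|Z_*(\beta)|+1$ lie on the ray of $Z_*(\beta)$. Hence the data chosen at $Z_0$ are incoming data at every $Z\in\mathcal V$, once $\mathcal V$ is small. Finally we rotate $Z$ to $\theta+\ii m$, so that $z_\beta=-\ii$. We are now in the situation of Section \ref{sec:model}.

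\subsection{Comparison with the tree series} Embed $\Gamma$ in a lattice with a nondegenerate skew form, and let $\alpha$ run over that lattice. The formula
\[
\mathcal Y(z)e_\alpha=e_\alpha\exp_*\bra\Xi(z),\alpha\ket
\]
defines automorphisms of the modules $(\C\oplus\n)e_\alpha$. By \cite[Sections 3.5 and 3.6]{fgs}, the tree series solves the integral equation of \cite{gmn}, and so $\mathcal Y$ has the jumps of Section \ref{sec:RH}. Explicitly, Plemelj's formula shows that $\Xi$ increases by $-\sum_{\ell_\gamma=\ell}\dt(\gamma)\,\gamma\otimes\mathcal YX^0e_\gamma$ when $z$ crosses $\ell$ clockwise. Also $\mathcal Y$ is bounded, by Lemma \ref{lem:tree}. Liouville's theorem gives $\mathcal Y=g\Ad_Y$, where $g=\mathcal Y(0)$ is the frame. In this subsection the arguments $0$ and $\infty$ refer to the coordinate $z$.

Write $\log Y=\sum y_\gamma e_\gamma$. Then $\Ad_Ye_\alpha=e_\alpha\exp_*\bra\Upsilon,\alpha\ket$, where
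\[
\Upsilon=\int_0^1e^{\lambda\ad\log Y}\Big(\sum_\gamma y_\gamma\,\gamma\otimes e_\gamma\Big)d\lambda .
\]
Hence $\Xi(z)=\Xi(0)+g\Upsilon(z)$. The kernel in $G_T$ takes opposite values at $0$ and $\infty$, so $\Xi(\infty)=-\Xi(0)$. Therefore
\begin{equation}\label{XiUpsilon}
\Xi(0)=-\tfrac12g\Upsilon(\infty),\qquad\Xi(z)=g\big(\Upsilon(z)-\tfrac12\Upsilon(\infty)\big).
\end{equation}

Shrink $\mathcal V$ so that $\ell_\beta(Z)$ and the rays of the aligned classes stay in a closed sector around $\ell_\beta(Z_*)$ which meets $\Sigma$ only at $0$. For $z\in\Sigma\cup\{\infty\}$ the function $Y$ is then the Cauchy integral \eqref{cauchy}. The weight $\omega=u'/(u'-u)$ is uniformly bounded, as is its derivative in $s'$. So \eqref{laplace} gives $\Lambda Y=1+O(R^{-1/2})$, and thus $\Lambda\Upsilon=O(R^{-1/2})$.

The first equation in \eqref{XiUpsilon} determines $\Xi(0)$ recursively in the degree, and shows that $\Lambda\Xi(0)=O(R^{-1/2})$. So $\Lambda g\Lambda^{-1}=1+O(R^{-1/2})$. After applying $\Lambda$, all nonlinear terms in the second equation are therefore $O(R^{-1})$. Writing $\Delta_\beta$ for the component of degree $\beta$, we get
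\[
e^{2R|Z(\beta)|}\,\Xi_\beta(z)\,e_\beta=\beta\otimes\frac1{4\pi\ii}\int_\R\frac{u'+u}{u'-u}\,\Lambda\Delta_\beta(u')\,ds'+O(R^{-1}).
\]

At $s'=0$ the kernel equals $-(z_\beta+z)/(z_\beta-z)$. When $\beta_\bj=\beta$, the sum $x_{[n]}$ is a centred Gaussian of variance $|Z(\beta)|$. So \eqref{Deltahat}, Lemma \ref{lem:scatter} and \eqref{hdt} give
\begin{equation}\label{density}
\widehat{\Delta^\infty_\beta}(0)=-\frac{\hdt_R(\beta,Z)}{\sqrt{2\pi|Z(\beta)|}}\,e_\beta .
\end{equation}
Now \eqref{laplace} yields \eqref{main}.

\begin{remark}\label{rem:DT}
By \eqref{density}, $\hdt_R(\beta,Z)$ depends on the incoming data only through $S_+$, so it is independent of $Z_0$. Take $Z_0=Z$. The means in \eqref{gauss} then translate all lines by $\sqrt{2R}\,Z(\beta)/|Z(\beta)|$. As $R\to\infty$ this pushes every last vertex past the origin, and only the term $n=1$ survives. Hence $\hdt_R(\beta,Z)\to\dt(\beta,Z)$ for fixed generic $Z$.
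\end{remark}

\subsection{Optimality}\label{sec:optimal} Take the Kronecker data with $Z\in U^+$ and $\beta=\gamma+\eta$. Then $\Xi_\beta=\kappa(\eta\,G_{\eta\to\gamma}-\gamma\,G_{\gamma\to\eta})$, so
\[
\bra\beta,\Xi_\beta\ket=\kappa^2(G_{\gamma\to\eta}+G_{\eta\to\gamma}).
\]
With $z_1\in\ell_\gamma$ and $z_2\in\ell_\eta$, the two kernels add up to
\[
\Big(\frac{z_1+z}{z_1-z}-\frac{z_2+z}{z_2-z}\Big)\frac{z_2+z_1}{z_2-z_1}=\frac{2z(z_1+z_2)}{(z_1-z)(z_2-z)}.
\]
This is regular at $z_1=z_2$, so we may let $Z$ tend to the wall. For $z\ne0$ it does not vanish at $z_1=z_2=z_\beta$. By Laplace's method, $\bra\beta,\Xi_\beta\ket$ has exact order $R^{-1}e^{-2R|Z(\beta)|}$ on the wall. The main term of \eqref{main} pairs to zero with $\beta$, so the error term is attained. This completes the proof of Theorem \ref{thm:large}.

\subsection{The Kronecker quiver} We prove Corollary \ref{cor:kronecker}. Let $Z_*\in\del U^+$ and $Z_0\in U^+$. The incoming data are $-e_{w\gamma}/w^2$ and $-e_{w\eta}/w^2$, for positive integers $w$.

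Applying a linear map $M$ with $\det M>0$ to the directions, and $M/\det M$ to the curves, does not change the moments. So we may identify the plane with $\Gamma\otimes\R$, with $v_j=\gamma_j$ and $\det(\gamma,\eta)=-1$. At a vertex with incoming classes $\beta',\beta''$ the bracket contributes $\kappa|\det(\beta',\beta'')|$. Hence
\[
\Mult(C)=-\frac{(-\kappa)^{n-1}}{\prod_iw_i^2}\,\mu(C)\,e_\beta ,
\]
where $\mu(C)$ is the Mikhalkin multiplicity. By \cite[Section 2]{gps}, the sum of $\mu(C)$ over all curves with leaves $[n]$ is independent of the general moments, and this sum is $N^{\rm trop}(\bw)>0$. Each degree $\bw$ comes from $n!/|\Aut\bw|$ sequences $\bj$.

Let the moments be centred Gaussians of variances $m(\gamma_i)$, conditioned on $x_{[n]}=0$. The last vertex of a curve $C$ is then a point $h(C)\beta$ with $h(C)\in\R$. Define
\[
F_\bw(\sigma)=\E\sum_{C:\ h(C)<\sigma}\mu(C).
\]
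This function also depends on $m$. It tends to $0$ as $\sigma\to-\infty$, and to $N^{\rm trop}(\bw)$ as $\sigma\to+\infty$. It is strictly increasing, because any curve can be translated along $\beta$ and the Gaussian has full support.

A direct computation gives $\sqrt{2R}\,\theta(\alpha)=-\sigma\det(\alpha,\beta)$. So the means in \eqref{gauss} translate the curves by $-\sigma\beta$. After this translation the outgoing end contains the origin exactly when $h(C)\le\sigma$, and equality has probability zero. This proves the Corollary.

If $Z$ is fixed on the other side of the wall, then $\sigma\to+\infty$. Remark \ref{rem:DT} then recovers the expression of $\dt(\beta,Z)$ through the $N^{\rm trop}(\bw)$ which underlies \cite[Theorem 1.2]{fgs}.

\begin{example}\label{ex:wall}
For $\bw=((1),(1))$ there is one curve, and it is counted when the moment of the leaf $\gamma$ is positive. So $F_\bw(\sigma)$ is the standard normal distribution function evaluated at $\sigma\sqrt{m(\gamma)^{-1}+m(\eta)^{-1}}$. This is the profile found in \cite{pioline}. At the wall $F_\bw(0)=1/2$, while $N^{\rm trop}(\bw)=1$.

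For $\bw=((1,1),(1))$ there is again one curve, of multiplicity $1$. It is counted when the moments of both leaves $\gamma$ are positive. Their conditional correlation is $-m(\gamma)/(m(\gamma)+m(\eta))$. So at the wall
\[
F_\bw(0)=\frac1{2\pi}\arccos\frac{|Z(\gamma)|}{|Z(\gamma)|+|Z(\eta)|}.
\]
\end{example}

\begin{thebibliography}{GMN}

\bibitem[AP1]{ap1} S. Alexandrov and B. Pioline, \emph{Black holes and higher depth mock modular forms}, arXiv:1808.08479.

\bibitem[AP2]{ap2} S. Alexandrov and B. Pioline, \emph{Heavenly metrics, BPS indices and twistors}, arXiv:2104.10540.

\bibitem[BSt]{bs} A. Barbieri and J. Stoppa, \emph{Frobenius type and CV-structures for Donaldson-Thomas theory and a convergence property}, arXiv:1512.01176.

\bibitem[BT1]{bt1} T. Bridgeland and V. Toledano Laredo, \emph{Stability conditions and Stokes factors}, Invent. Math. 187 (2012), 61--98.

\bibitem[BT2]{bt2} T. Bridgeland and V. Toledano Laredo, \emph{Stokes factors and multilogarithms}, J. Reine Angew. Math. 682 (2013), 89--128.

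\bibitem[CLM]{clm} K. Chan, N. C. Leung and Z. N. Ma, \emph{Scattering diagrams from asymptotic analysis on Maurer-Cartan equations}, arXiv:1807.08145.

\bibitem[FGS]{fgs} S. A. Filippini, M. Garcia-Fernandez and J. Stoppa, \emph{Stability data, irregular connections and tropical curves}, arXiv:1403.7404.

\bibitem[FS]{fs} S. A. Filippini and J. Stoppa, \emph{TBA type equations and tropical curves}, arXiv:1306.3852.

\bibitem[GMN]{gmn} D. Gaiotto, G. Moore and A. Neitzke, \emph{Four-dimensional wall-crossing via three-dimensional field theory}, Comm. Math. Phys. 299 (2010), 163--224.

\bibitem[GPS]{gps} M. Gross, R. Pandharipande and B. Siebert, \emph{The tropical vertex}, Duke Math. J. 153 (2010), 297--362.

\bibitem[HS]{hs} C. Hertling and C. Sevenheck, \emph{Nilpotent orbits of a generalization of Hodge structures}, arXiv:math/0603564.

\bibitem[J]{joyce} D. Joyce, \emph{Holomorphic generating functions for invariants counting coherent sheaves on Calabi-Yau 3-folds}, Geom. Topol. 11 (2007), 667--725.

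\bibitem[JS]{js} D. Joyce and Y. Song, \emph{A theory of generalized Donaldson-Thomas invariants}, Mem. Amer. Math. Soc. 217 (2012), no. 1020.

\bibitem[KS]{ks} M. Kontsevich and Y. Soibelman, \emph{Stability structures, motivic Donaldson-Thomas invariants and cluster transformations}, arXiv:0811.2435.

\bibitem[Ma]{mandel} T. Mandel, \emph{Scattering diagrams, theta functions, and refined tropical curve counts}, arXiv:1503.06183.

\bibitem[P]{pioline} B. Pioline, \emph{Wall-crossing made smooth}, arXiv:1501.01643.

\bibitem[PR]{pr} B. Pioline and R. Raj, \emph{Black hole quantum mechanics and generalized error functions}, arXiv:2507.08551.

\bibitem[R]{reineke} M. Reineke, \emph{The Harder-Narasimhan system in quantum groups and cohomology of quiver moduli}, Invent. Math. 152 (2003), 349--368.

\end{thebibliography}
\end{document}
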